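\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\W{\Omega}
\def\w{\omega}
\def\e{\varepsilon}
\def\pd{\partial}
\def\dd{\mathbf{d}}
\def\ta{\widetilde{\alpha}}
\def\res{\operatorname{res}}
\def\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Differentiability of Pushforwards of Measures under Maps with Higher Rational Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a flat morphism from a real Gorenstein variety to a smooth one.
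Reiser proved that pushforward preserves compactly supported measures with continuous density when the fibers have rational singularities.
We prove that when the fibers have $k$-rational singularities, pushforward preserves the class $C^s$ for all $s\leq k$ and slightly beyond, with no loss of derivatives.
The fibers need not be local complete intersections, and a version for differential forms holds without the Gorenstein hypothesis.
For local complete intersection fibers we find the optimal H\"older exponent, and for maps of smooth complex varieties we prove a converse.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{definition}
Let $s\geq0$.
On $\RR^N$, the class $C^s$ has its usual meaning for integer $s$ and is the H\"older class otherwise.
A function on the real points of a variety $X$ is $C^s$ if, on each affine open set embedded in some $\AA^N$, it is locally the restriction of a $C^s$ function.
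If $X$ is Gorenstein, a local generator $\w_X$ of its dualizing sheaf is a volume form on the smooth locus and defines a measure $|\w_X|$.
A (signed) measure on $X(\RR)$ is $C^s$ if it is locally of the form $f|\w_X|$ with $f$ of class $C^s$.
\end{definition}

The regularity of the pushforward of such a measure depends on the singularities of the fibers.
The relevant conditions are the higher rational singularities of Friedman and Laza \cite{FL}, in the form given for arbitrary varieties by Shen, Venkatesh and Vo \cite{SVV}.

\begin{definition}
\label{kRational}
Let $Z$ be a normal complex variety with singular locus $\Sigma$.
Let $\pi:V\to Z$ be a resolution which is an isomorphism away from $\Sigma$ and such that $E=\pi^{-1}(\Sigma)$ has simple normal crossings.
For an integer $k\geq0$, we say $Z$ is $k$-rational if $\operatorname{codim}\Sigma>2k+1$ and
$$R^q\pi_*\W^p_V(\log E)=0\qquad\text{for all } q>0 \text{ and } p\leq k.$$
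A morphism $\varphi:X\to Y$ over $\RR$ or $\CC$, with $Y$ smooth, is (FRS$_k$) if it is flat and its fibers over $Y(\CC)$ are $k$-rational.
\end{definition}

Thus (FRS$_0$) is the condition (FRS) of \cite{AA}: flat, with reduced fibers having rational singularities.
Reiser's theorem \cite{Reiser} is the case $k=s=0$ of our main result.

\begin{theorem}
\label{IntroTheorem}
Let $\varphi:X\to Y$ be an (FRS$_k$) morphism of $\RR$-varieties with $X$ Gorenstein, and let $K\subset X(\RR)$ be compact.
There is $\theta>0$ such that for every $0\leq s\leq k+\theta$, the pushforward of every $C^s$ measure supported in $K$ is a $C^s$ measure.
\end{theorem}

No better conclusion holds even for a linear projection.
The theorem follows from a statement in which $X$ is arbitrary.
We write $X^S$ for the smooth locus of $\varphi$.

\begin{theorem}
\label{MainTheorem}
Let $\varphi:X\to Y$ be an (FRS$_k$) morphism of $\RR$-varieties, and let $\w$ be a regular relative top form on $X^S$.
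\begin{enumerate}
\item Suppose the fibers of $X^S(\RR)\to Y(\RR)$ are continuously oriented, and let $K\subset X(\RR)$ be compact.
There is $\theta>0$ such that for every $0\leq s\leq k+\theta$ and every $C^s$ function $f$ supported in $K$, the integral
$$u_f(y)=\int_{X^S_y(\RR)}f\w$$
converges absolutely for all $y\in Y(\RR)$ and is a $C^s$ function of $y$.
\item With no assumption on orientations, $y\mapsto\int_{X^S_y(\RR)}f|\w|$ is finite and continuous for every compactly supported continuous $f$.
\end{enumerate}
\end{theorem}

For local complete intersections there is a numerical refinement of $k$-rationality.

\begin{definition}
Let $Z$ be a local complete intersection of codimension $c$ in a smooth complex variety, and let $\ta(Z)$ be its minimal exponent \cite{CDMO}.
Put $\sigma(Z)=\ta(Z)-c$.
For a flat map $\varphi$ with smooth target and local complete intersection fibers, let $\sigma(\varphi)$ be the minimum of $\sigma$ over the complex fibers.
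Then $\varphi$ is (FRS$_k$) exactly when $\sigma(\varphi)>k$ (see Theorem \ref{MinimalExponent}).
\end{definition}

\begin{theorem}
\label{ExponentTheorem}
Let $\varphi:X\to Y$ be an (FRS) morphism of $\RR$-varieties whose fibers are local complete intersections, and let $0<s<\sigma(\varphi)$.
Then the pushforward of every compactly supported $C^{\lceil s\rceil}$ measure is $C^s$.
\end{theorem}

For $d$ even and $N>d$, the map $\varphi=x_1^d+\cdots+x_N^d$ has $\sigma=N/d-1$.
It sends a smooth measure equal to Lebesgue measure near the origin to one with density $c\,t_+^\sigma$ near $t=0$.
So the bound in Theorem \ref{ExponentTheorem} cannot be raised for any positive rational value of $\sigma$.
Taking $\sigma=k$ shows that (FRS$_k$) cannot be weakened to (FRS$_{k-1}$) in Theorem \ref{IntroTheorem}.
Over $\CC$ the exponent is exact for every map from a smooth variety.

\begin{theorem}
\label{ComplexTheorem}
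Let $\varphi:X\to Y$ be a morphism of smooth irreducible complex varieties.
Say that $\varphi$ is $s$-regular if it sends every smooth compactly supported measure on $X(\CC)$ to a measure with $C^s$ density.
\begin{enumerate}
\item If $\varphi$ is (FRS), it is $s$-regular for all $s<2\sigma(\varphi)$.
\item If $\varphi$ is $s$-regular for some $s\geq0$, then $\varphi$ is (FRS) and $s\leq2\sigma(\varphi)$.
The inequality is strict if $s$ is an integer.
\end{enumerate}
In particular, $\varphi$ is $2k$-regular if and only if it is (FRS$_k$).
\end{theorem}

One question is left open.
In Theorem \ref{ExponentTheorem} we expect that $C^{\lceil s\rceil}$ may be replaced by $C^s$.
We prove this only for $s\leq k+\theta$, where $k$ is the largest integer below $\sigma(\varphi)$.

Continuity under (FRS) maps, with a converse, was first proved over $p$-adic fields by Aizenbud and Avni \cite{AA}.
Glazer, Hendel and Sodin \cite{GHS} characterized the complex maps with bounded pushforwards and studied $L^q$ bounds for other maps.
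Asymptotic expansions of fiber integrals were developed by Barlet \cite{Barlet}, and by Takayama \cite{Takayama} over bases of higher dimension.
For a function on a smooth variety and a smooth measure, Theorems \ref{ExponentTheorem} and \ref{ComplexTheorem} can be read off from one-variable expansions, Bernstein's functional equation, and a theorem of Davis, L\H{o}rincz and Yang \cite{DLY}.
That theorem is also the main input for Theorem \ref{ComplexTheorem}(2).

Reiser restricts to curves in $Y$ and computes with monomials.
We work over the whole base instead.
A derivative of order $k$ of $f\mapsto u_f(y)$ is given on the smooth locus by a form with values in differential operators of order $k$.
We show that on a semistable model it is cohomologous to such a form which is smooth and vanishes on the exceptional divisor.
The estimates then follow from Stokes' theorem and volume bounds for semialgebraic sets.

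The algebraic part draws on several earlier ideas.
Our complexes are the filtered de Rham complexes which compute direct images of $D$-modules in Saito's theory \cite{SaitoMHM}.
Theorem \ref{FiberTheorem} is in the spirit of the extension theorem of Kebekus and Schnell \cite{KS} and of the comparison of Hodge and order filtrations in \cite{MP,CDM}.
The use of a vanishing theorem and Nakayama's lemma in Theorem \ref{ExtensionTheorem} goes back to Elkik \cite{Elkik}.
Inversion of adjunction for higher rational singularities is due to Chen \cite{Chen} for local complete intersections and to Kawakami and Witaszek \cite{KW} beyond that case.
Improving a map by convolution, as we do in Section \ref{ExponentSection}, is an idea of Glazer and Hendel \cite{GH}.

\subsection{Conventions}

\begin{itemize}
\item Varieties are reduced and separated, and may be reducible.
\item An snc divisor is a reduced, possibly empty, divisor with simple normal crossings.
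\item A smooth quasi-projective complex variety is viewed as a semialgebraic submanifold of a Euclidean space, and distances are measured there.
\item $\|f\|_s$ is the $C^s$ norm.
We write $a\lesssim b$ for an inequality up to a constant which is independent of $f$ and of the points and scales involved.
\item Results quoted from algebraic geometry are stated in Appendix \ref{Recollections}.
\end{itemize}

\section{Semialgebraic Geometry}

This section collects the estimates for integrals that we need.
We use triangulation, uniform finiteness and the \L ojasiewicz inequalities from \cite{BCR}.

\begin{lemma}
\label{Crofton}
Let $\Gamma$ range over a semialgebraic family of sets of dimension at most $m$, and let $h_1,\dots,h_m$ be fixed smooth real semialgebraic functions.
Then $$\int_\Gamma|dh_1\wedge\cdots\wedge dh_m|\lesssim\prod_i\operatorname{diam}h_i(\Gamma).$$
\end{lemma}

\begin{proof}
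Almost every fiber of $(h_1,\dots,h_m)|_\Gamma$ is finite, and the finite fibers have uniformly bounded size.
Apply the area formula.
\end{proof}

\begin{definition}
Let $E$ be an snc divisor in a smooth complex quasi-projective variety $W$.
A $C^\infty$ form on $W$ is null if its pullback to each component of $E$ is zero.
\end{definition}

\begin{lemma}
\label{NullBound}
Let $\Phi$ be a smooth $m$-form on $W$, and let $\Gamma$ range over a semialgebraic family of sets of dimension at most $m$ inside a fixed compact set.
Then $\int_\Gamma|\Phi|\lesssim1$.
If $\Phi$ is null, the integral of $|\Phi|$ over the part of $\Gamma$ within distance $\rho$ of $E$ is $\lesssim\rho$.
\end{lemma}

\begin{proof}
Use finitely many compact semialgebraic charts.
The first claim follows from Lemma \ref{Crofton}.
Near a component of $E$ with equation $h_1+ih_2=0$, a null form can be written as $\sum_{j=1}^2(h_j\Phi_j+dh_j\wedge\Phi_j')$ with $\Phi_j,\Phi'_j$ smooth.
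On the set $|h_1|,|h_2|\lesssim\rho$, Lemma \ref{Crofton} bounds the integral of each term by a multiple of $\rho$.
\end{proof}

\begin{lemma}
\label{Stokes}
Let $\Gamma$ be a semialgebraic chain which is closed in $W\setminus E$ and has boundary $\Gamma'$ there.
If $\Phi$ is a null form whose support meets $\overline\Gamma$ in a compact set, then $\int_\Gamma d\Phi=\int_{\Gamma'}\Phi$.
\end{lemma}

\begin{proof}
The boundary of $\Gamma$ in $W$ is $\Gamma'$ plus a sum of oriented semialgebraic manifolds, each lying in a component of $E$.
These contribute nothing to Stokes' formula, which holds for semialgebraic chains \cite{Herrera}.
\end{proof}

\begin{lemma}
\label{Descent}
Let $\tau:\Delta\to Q$ be a continuous semialgebraic surjection of compact semialgebraic sets.
There is $c>0$ such that $\|F\|_{c\kappa}\lesssim\|F\circ\tau\|_\kappa$ for all functions $F$ on $Q$ and all $0<\kappa<1$.
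\end{lemma}

\begin{proof}
By the \L ojasiewicz inequality, a pair $(p,p')$ lies at distance $\lesssim|\tau(p)-\tau(p')|^c$ from a pair with equal images under $\tau$.
\end{proof}

\section{Forms with Values in Differential Operators}

In this section we work over $\CC$.
The first subsection introduces the modules which contain the derivatives of a fiber integral.
The second introduces the models on which their elements will be integrated.

\subsection{The Modules \texorpdfstring{$M_k$}{Mk}}

By a family we mean a closed subvariety $X\subset\AA^N\times T$ which is flat over a smooth variety $T$ of dimension $r$, with normal fibers of pure dimension $n$.
Then $X$ is normal, and $X\setminus X^S$ has codimension at least two.
Let $z_1,\dots,z_N$ be the coordinates on $\AA^N$.
Let $P_m\subset\CC[\pd_1,\dots,\pd_N]$ consist of the operators of order at most $m$, with $P_m=0$ for $m<0$.

For a complex $\cF^\bullet$ of forms which is stable under multiplication by the $dz_i$, define a complex $\cK_k(\cF)$ by
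$$\cK_k(\cF)^p=\cF^p\otimes P_{k-n+p},\qquad \dd(\Phi\otimes\pd^\gamma)=d\Phi\otimes\pd^\gamma+\sum_i dz_i\wedge\Phi\otimes\pd_i\pd^\gamma .$$
An element $\Theta=\sum\Theta_\gamma\otimes\pd^\gamma$ acts on a polynomial $f$ by $\Theta(f)=\sum(\pd^\gamma f)\Theta_\gamma$, and $(\dd\Theta)(f)=d(\Theta(f))$.
For complexes of relative forms and affine $T$, the ring $R=\CC[\AA^N\times T]$ acts by $(\Theta\cdot h)(f)=\Theta(hf)$, and $\dd$ is $R$-linear.

\begin{definition}
Let $\cM_k$ be the $n$-th cohomology sheaf of $\cK_k(\W_{X^S/T})$, and put $M_k(X/T)=\Gamma(X^S,\cM_k)$.
\end{definition}

Thus $M_0$ is the module of relative top forms on $X^S$.
Elements of $M_k$ can be pulled back under base change, and in particular restricted to fibers.

\begin{lemma}
\label{BasicM}
Suppose $T$ is affine.
\begin{enumerate}
\item $\cK_k(\W_{X^S/T})$ has cohomology only in degree $n$, and $\cM_{k-1}\subset\cM_k$.
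\item $M_k(X/T)$ is a finitely generated $R$-module.
Sections of $\cM_k$ are determined on a dense open set, and extend across closed sets of codimension at least two.
\item If $T'$ is a smooth divisor with equation $t$, the kernel of $M_k(X/T)\to M_k(X_{T'}/T')$ is $tM_k(X/T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relative tangent bundle of $X^S$ is a subbundle of $\cO^N$, with quotient $\mathcal N$ say.
The complex $\cK_k/\cK_{k-1}$ is $\W^n_{X^S/T}$ tensored with the Koszul resolution of $\operatorname{Sym}^k\mathcal N$.
This gives (1), and shows that $\cM_k$ is an iterated extension of vector bundles on $X^S$ on which $R$ acts in the ordinary way.
The claims in (2) hold for vector bundles because $X$ is normal, and they pass to extensions.
Finally, $t$ is injective on $\cM_k$, and $\cM_k/t\cM_k$ is the corresponding sheaf for $X_{T'}$ because cokernels commute with base change.
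\end{proof}

Suppose $y_1,\dots,y_r$ are \'etale coordinates on $T$, and let $I$ be the ideal of forms generated by the $dy_i$.
The exact sequence
\begin{equation}
\label{GaussManin}
0\to\bigoplus_i dy_i\wedge\cK_{k+1}(\W_{X^S/T})[-1]\to\cK_k(\W_{X^S}/I^2)\to\cK_k(\W_{X^S/T})\to0
\end{equation}
defines maps $\nabla_i:M_k\to M_{k+1}$, as in the construction of the Gauss--Manin connection.
Explicitly, lift a local section to an absolute $n$-form $\Theta$, write $\dd\Theta=\sum dy_i\wedge\Psi_i$, and take the class of $\Psi_i$.

\subsection{Models and Representatives}

\begin{definition}
A model of the family $X/T$ is a projective morphism $\pi:W\to X$ with $W$ smooth, together with an snc divisor $E\subset W$, such that $\pi$ identifies $U=W\setminus E$ with an open subset of $X^S$ which is dense in every fiber.
\end{definition}

Note that $E=\pi^{-1}(X\setminus U)$, since $U$ is both dense and closed in $\pi^{-1}(U)$.
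Let $\cA^p=\W_W^p(\log E)(-E)$.
This is the sheaf of algebraic null forms.
Let $\cL^p$ be its image in the sheaf of rational relative forms.
For $T$ affine, put
$$H_k(W)=\HH^n(W,\cK_k(\cL)).$$
The map $\pi$ is an isomorphism over an open subset of $X^S$ whose complement has codimension at least two, and there $\cL^p$ consists of regular relative forms.
So Lemma \ref{BasicM} gives an $R$-linear restriction map
$$\res:H_k(W)\to M_k(X/T).$$

Let $\cE^{0,q}$ be the sheaf of $C^\infty$ forms of type $(0,q)$ on $W$.
Tensoring over $\cO_W$ with $\cE^{0,\bullet}$, and letting $d$ include $\overline\pd$, we get a surjection of complexes of fine sheaves
$$\cK_k(\cA)\otimes\cE^{0,\bullet}\to\cK_k(\cL)\otimes\cE^{0,\bullet}.$$
A class in $H_k(W)$ determines a class in the cohomology of global sections of the second complex.

\begin{definition}
A representative of $c\in H_k(W)$ is a global section $\Theta$ of $\cK_k(\cA)\otimes\cE^{0,\bullet}$, of total degree $n$, whose image is a cocycle in the class determined by $c$.
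\end{definition}

Representatives exist because the sheaves are fine.
They have two properties that we will use.
First, $\Theta=\sum_{|\gamma|\leq k}\Theta_\gamma\otimes\pd^\gamma$, where the $\Theta_\gamma$ are smooth null $n$-forms on $W$.
Second, $\dd\Theta$ has order at most $k+1$, its coefficients are null, and on $U$ they lie in the ideal generated by the forms of type $(1,0)$ on $T$.

For $f\in C_c^\infty(\RR^N)$ we put $\Theta(f)=\sum(\pd^\gamma f)(\Re z)\,\Theta_\gamma$, and similarly in other degrees.
The identity $(\dd\Theta)(f)=d(\Theta(f))$ then holds on every submanifold on which $z$ is real.

\section{Integration on a Single Fiber}

In this section $T$ is a point, and $Z\subset\AA^N$ is a $k$-rational variety of pure dimension $n$ with singular locus $\Sigma$.
We show that each element of $M_k(Z)$ comes from any given model, and that its integral over the real points is independent of the model.

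Let $(V,E)$ be a model of $Z$ and let $A=Z\setminus U$.
Here $\cL=\cA$.
Each term of $\cK_k$ is a direct sum of copies of a sheaf of forms, so Theorem \ref{hDifferentials} identifies $H_k(V)$ with
$$H_k(Z,A):=\HH^n_h(Z,A;\cK_k(\W_h)).$$
These identifications commute with restriction to $U$.

\begin{theorem}
\label{FiberTheorem}
The map $\res:H_k(Z,\Sigma)\to M_k(Z)$ is bijective.
For every model $(V,E)$ of $Z$, the map $\res:H_k(V)\to M_k(Z)$ is surjective.
\end{theorem}

\begin{proof}
First take $(V,E)$ as in Definition \ref{kRational}, and let $c=\operatorname{codim}\Sigma\geq k+2$.
For $p\leq k$, the complex $R\pi_*\W_V^p(\log E)$ is a sheaf $\mathcal G_p$.
Grothendieck duality gives
$$R\pi_*\cA^{n-p}\cong R\mathcal{H}om(\mathcal G_p,\w_Z^\bullet[-n]).$$
The complex $R\Gamma_\Sigma\,\w_Z^\bullet[-n]$ lies in degrees at least $c$.
Hence $H^q_E(V,\cA^{n-p})=0$ for $q<c$ and $p\leq k$.
Since $\cK_k(\cA)$ lies in degrees at least $n-k$, we get $\HH^i_E(V,\cK_k(\cA))=0$ for $i<n-k+c$, and in particular for $i=n,n+1$.
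So $H_k(V)$ equals $\HH^n(Z\setminus\Sigma,\cK_k(\W))$, which is $M_k(Z)$ by Lemma \ref{BasicM}.

For a general model, $\dim A\leq n-1$ and $\dim\Sigma\leq n-2$.
By Theorem \ref{hDifferentials}(3), the groups $\HH^n_h(A)$ and $\HH_h^{n-1}(\Sigma)$ with coefficients in $\cK_k(\W_h)$ vanish.
Thus $\HH^n_h(A,\Sigma)=0$, and $H_k(Z,A)\to H_k(Z,\Sigma)$ is onto.
\end{proof}

\begin{theorem}
\label{Pairing}
Suppose $Z\subset\AA^N$ is defined over $\RR$ and $(Z\setminus\Sigma)(\RR)$ is oriented.
Let $(V,E)$ be any complex model, let $\Gamma=U\cap\RR^N$, and let $\Theta$ represent $c\in H_k(V)$.
For $f\in C_c^\infty(\RR^N)$, the integral $\int_\Gamma\Theta(f)$ depends only on $f$ and on $\nu=\res(c)$.
\end{theorem}

We denote this integral by $\langle\nu,f\rangle$.
It is unchanged if $\nu\in M_j$ is regarded as an element of $M_k$.
For $\w\in M_0$ it is $\int f\w$.

\begin{proof}
The integral converges by Lemma \ref{NullBound}, since $\pi$ is proper.
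Two representatives of $c$ differ by $\dd\Xi$ with $\Xi$ null, so they have the same integral by Lemma \ref{Stokes}.
Two models with the same $U$ are dominated by a third, and representatives pull back to representatives.
Hence the integral defines a functional $\lambda_A$ on $H_k(Z,A)$ which depends only on $A$ and $f$.
By Theorem \ref{FiberTheorem}, it suffices to show that $\lambda_A$ is the composite of $\lambda_\Sigma$ with $H_k(Z,A)\to H_k(Z,\Sigma)$.

Start from a model with $A=\Sigma$ and principalize the preimage of the larger set.
We reach a model for that set by successively blowing up smooth connected centers $F$ having normal crossings with the current boundary $E$, and taking the preimage of $E\cup F$ as the new boundary.
Centers of codimension one are allowed.
It is enough to treat one step, from $(V,E)$ with closed set $A$ to $(V',E')$ with closed set $A'=A\cup\pi(F)$.

If $F\subset E$, then $A'=A$ and there is nothing to prove.
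Otherwise $F$ is transverse to $E$.
Let $\cA'$ be the kernel of the surjection $\cA\to\W_F^\bullet(\log E\cap F)(-E\cap F)$.
Theorem \ref{hDifferentials}, applied to $(V,E)$ and $(F,E\cap F)$, gives
$$\HH^n(V,\cK_k(\cA'))=\HH^n_h(V,E\cup F;\cK_k(\W_h))=H_k(Z,A').$$
So a class in $H_k(Z,A')$ is given by a cocycle $\Theta$ of $\cK_k(\cA')\otimes\cE^{0,\bullet}$.
On $V$, this $\Theta$ represents the image of the class in $H_k(Z,A)$.
Sections of $\cA'$ pull back to null forms on $(V',E')$, so the pullback of $\Theta$ represents the class itself.
The two integrals agree, because $A'$ meets $\Gamma$ in a set of measure zero.
\end{proof}

\section{Extension to a Semistable Model}

In this section we extend the surjectivity in Theorem \ref{FiberTheorem} to families.
We construct suitable models in the first subsection and prove the extension theorem in the second.
All varieties are complex.

\subsection{Semistable Models}

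\begin{definition}
Let $(W,E)$ be a model of $X/T$, with $T$ affine.
\'Etale coordinates $t_1,\dots,t_r$ on $T$, with a single common zero $0$, are adapted to the model if:
\begin{enumerate}
\item the divisor of $t_1\cdots t_r$ on $W$ is reduced, and its union $B$ with $E$ is snc;
\item the forms $d\log t_i$ span a subbundle of $\W^1_W(\log B)$ of rank $r$.
\end{enumerate}
A model over an arbitrary base is semistable if each point of the base is the origin of adapted coordinates on some affine neighborhood.
\end{definition}

\begin{lemma}
\label{ModelsExist}
Let $X/Y$ be a family with $X$ and $Y$ irreducible.
There is a projective alteration $a:T\to Y$ with $T$ smooth such that $X_T/T$ has a semistable model.
\end{lemma}

\begin{proof}
Apply Theorem \ref{SemistableReduction} with $S=X\setminus X^S$, and let $E$ be the union of the $\pi$-exceptional prime divisors.
It is contained in the boundary, so it is snc.
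It contains the preimage of $S$, since that preimage is a divisor and $S_T$ has codimension at least two.
Thus $W\setminus E\to X_T^S$ is a birational morphism of smooth varieties contracting no divisor, and is therefore an open immersion.

The fibers of $W\to T$ have dimension $n$.
So $\pi$ has a finite fiber over the generic point of each component of each $X_t$.
As $X_T$ is normal, $\pi$ is an isomorphism near these points, and $U$ is dense in every fiber.

Near a point of $T$, choose centered coordinates in which the boundary of $T$ is $t_1\cdots t_m=0$.
By the local form of a semistable map, $t_{m+1},\dots,t_r$ are transverse to all boundary strata of $W$, and the coordinates are adapted.
\end{proof}

Now fix a model with adapted coordinates, where $r\geq1$.
Let $D_i$ be the union of the components of $\{t_i=0\}\subset W$ which are not in $E$.
Put
$$\Lambda^1=\W_W^1(\log B)/\langle d\log t_1,\dots,d\log t_r\rangle,\qquad\Lambda^p=\textstyle\bigwedge^p\Lambda^1 .$$

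\begin{lemma}
\label{Structure}
Each $D_i$ is smooth, and $\cL^p=\Lambda^p(-E)$.
The pair $(W',E')=(D_r,E\cap D_r)$ is a model of $X_{T'}$, where $T'=\{t_r=0\}$, and $t_1,\dots,t_{r-1}$ are adapted to it.
If $\cL'$ is its complex of relative forms, restriction gives exact sequences
$$0\to\cL^p(-D_r)\to\cL^p\to\cL'^p\to0.$$
\end{lemma}

\begin{proof}
The components of $D_i$ are the closures of the components of $U\cap\{t_i=0\}$, which is dense and open in the normal variety $X\cap\{t_i=0\}$.
They therefore lie over different connected components of that variety, and are disjoint.
So $D_i$ is smooth and $B=E+\sum D_i$.

If $w$ is a local equation of $D_i$, then $d\log w-d\log t_i$ lies in $\W^1_W(\log E)$.
Hence $\W_W^1(\log E)\to\Lambda^1$ is onto, and $\cL^p=\Lambda^p(-E)$.

The divisor $B'=(B-D_r)|_{W'}$ is snc.
The residue sequence
$$0\to\W^1_{W'}(\log B')\to\W_W^1(\log B)|_{W'}\to\cO_{W'}\to0$$
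is split by $d\log t_r$.
So $t_1,\dots,t_{r-1}$ are adapted to $W'$, and $\Lambda^1|_{W'}$ is the corresponding bundle for $W'$.
\end{proof}

By iterating the lemma, we see that in a semistable model the closure of $U\cap X_t$ is a model of $X_t$ for every $t$.

\subsection{The Extension Theorem}

\begin{lemma}
\label{RelativeVanishing}
In the situation of Lemma \ref{Structure}, $H^q(W,\cL^p(-D_r))=0$ whenever $p+q>n$.
\end{lemma}

\begin{proof}
Put $G=E+D_r$, so that $\cL^p(-D_r)=\Lambda^p(-G)$.
Taking residues along $D_1,\dots,D_{r-1}$ filters $\W^m_W(\log B)(-G)$.
The graded pieces are sums of the sheaves
$$\W^{m-|J|}_{D_J}(\log G)(-G),\qquad D_J=\bigcap_{i\in J}D_i,\quad J\subset\{1,\dots,r-1\}.$$
Here $D_J$ has dimension $n+r-|J|$, it is proper over the affine variety $X$, and $D_J\setminus G$ embeds in $X$.
Corollary \ref{Steenbrink} gives
\begin{equation}
\label{AbsoluteVanishing}
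H^q(W,\W^m_W(\log B)(-G))=0\qquad\text{for }m+q>n+r.
\end{equation}

We now use descending induction on $p$, the claim being trivial for $p>n$.
Multiplication by $d\log t_1\wedge\cdots\wedge d\log t_r$ embeds $\Lambda^p(-G)$ in $\W_W^{p+r}(\log B)(-G)$.
The quotient is an iterated extension of sheaves $\Lambda^{p+i}(-G)$ with $i\geq1$.
If $p+q>n$, the quotient has no $H^{q-1}$ by induction, and the middle term has no $H^q$ by \eqref{AbsoluteVanishing}.
\end{proof}

\begin{theorem}
\label{ExtensionTheorem}
Let $X/T$ be a family with $k$-rational fibers and affine base, and let $(W,E)$ be a semistable model.
Then $\res:H_k(W)\to M_k(X/T)$ is surjective.
\end{theorem}

\begin{proof}
The cokernel $\cC$ is a finitely generated $R$-module, and its formation commutes with localization on $T$.
So it suffices to prove that, for any model with adapted coordinates, the support of $\cC$ does not meet $\AA^N\times\{0\}$.
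We use induction on $r$.
The case $r=0$ is Theorem \ref{FiberTheorem}.

Let $\cC'$ be the cokernel for $W'=D_r$.
By Lemma \ref{RelativeVanishing}, the kernel of $\cK_k(\cL)\to\cK_k(\cL')$ has no hypercohomology in degree $n+1$.
Hence $H_k(W)\to H_k(W')$ is onto.

Suppose the restriction of $\nu\in M_k(X/T)$ to $X_{T'}$ is $\res(c')$, and lift $c'$ to $c\in H_k(W)$.
Then $\nu-\res(c)\in t_rM_k(X/T)$ by Lemma \ref{BasicM}(3).
This shows that $\cC/t_r\cC\to\cC'$ is injective.
By Nakayama's lemma, $\operatorname{Supp}\cC\cap\{t_r=0\}$ is contained in $\operatorname{Supp}\cC'$, which misses $\AA^N\times\{0\}$ by induction.
\end{proof}

\section{Proof of the Main Theorem}

In this section we prove Theorems \ref{MainTheorem} and \ref{IntroTheorem}.
We first estimate the integrals of arbitrary elements of $M_k$, then identify the derivatives of $u_f$ among them, and finally remove the smoothness assumption on $f$.

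Using a partition of unity, we may assume that $X\subset\AA^N$ and $Y$ are affine and geometrically irreducible, and that $Y$ has \'etale coordinates $y_1,\dots,y_r$.
The graph of $\varphi$ makes $X_\CC/Y_\CC$ a family.
Put $S=X\setminus X^S$.
Fix a compact coordinate cube $Q\subset Y(\RR)$ and a closed ball in $\RR^N$ containing $K$ in its interior.
Until the last subsection, $f$ is a smooth function supported in this ball.

\subsection{Estimates}

For $\nu\in M_k(X_\CC/Y_\CC)$ and $y\in Q$, define $F_\nu(y)=\langle\nu|_{X_y},f\rangle$ by Theorem \ref{Pairing}.

\begin{lemma}
\label{Estimates}
For each $\nu$ there is $0<\kappa<1$ such that the following hold on $Q$.
\begin{enumerate}
\item $|F_\nu|\lesssim\|f\|_k$.
\item $|F_\nu|\lesssim\rho^\kappa\|f\|_k$ if $f$ is supported within distance $\rho\leq2$ of $S(\RR)$.
\item $|F_\nu(y)-F_\nu(y')|\lesssim|y-y'|^\kappa\|f\|_{k+1}$.
\end{enumerate}
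\end{lemma}

\begin{proof}
Choose $a:T\to Y_\CC$ and a semistable model $(W,E)$ by Lemma \ref{ModelsExist}.
The set $a^{-1}(Q)$ is compact and semialgebraic.
Triangulate it so that each closed simplex lies in an affine open subset of $T$ with \'etale coordinates $t_1,\dots,t_r$.
Fix one simplex.
Over the corresponding open set, Theorem \ref{ExtensionTheorem} lifts the pullback of $\nu$ to a class with a representative $\Theta$.

For $t$ in the simplex, let $\Gamma_t\subset U$ be the set of points over $t$ at which $z$ is real.
It is an open subset of full measure in $X^S_{a(t)}(\RR)$, and so it is oriented.
The closure of $U\cap X_t$ is a model of $X_{a(t)}$, and $\Theta$ restricts to a representative on it.
Therefore
\begin{equation}
\label{Formula}
F_\nu(a(t))=\int_{\Gamma_t}\Theta(f).
\end{equation}
The points of $W$ which lie over the simplex and over our ball form a compact semialgebraic set.
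So (1) follows from Lemma \ref{NullBound}.
The preimage of $S$ lies in $E$.
By the \L ojasiewicz inequality, a point of this compact set whose image is within $\rho$ of $S$ is at distance $\lesssim\rho^\kappa$ from $E$.
So (2) also follows from Lemma \ref{NullBound}.

For (3), let $J$ be the image of a straight segment of the simplex, with endpoints $t,t'$ and diameter $\ell$.
Put $\Gamma_J=\bigcup_{t''\in J}\Gamma_{t''}$.
This set is closed in $U$, and is an open subset of the pullback to $J$ of the submersion $X^S(\RR)\to Y(\RR)$.
It is thus an oriented semialgebraic chain with boundary $\Gamma_{t'}-\Gamma_t$ in $U$, and it varies in a semialgebraic family.
Lemma \ref{Stokes} gives
\begin{equation}
\label{Difference}
F_\nu(a(t'))-F_\nu(a(t))=\int_{\Gamma_J}(\dd\Theta)(f).
\end{equation}

By Lemma \ref{NullBound}, the part of this integral within $\rho$ of $E$ is $\lesssim\rho\|f\|_{k+1}$.
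On the remaining part, $|dt_1\wedge\cdots\wedge dt_r|$ is bounded below by a multiple of a fixed power of $\rho$, by the \L ojasiewicz inequality.
So there we can write $\dd\Theta=\sum dt_i\wedge\Psi_i$ with $|\Psi_i|\lesssim\rho^{-b}$ for some $b$.
Each $t_i$ varies by $\lesssim\ell$ on $\Gamma_J$, so Lemma \ref{Crofton} bounds this part by $\ell\rho^{-b}\|f\|_{k+1}$.
Taking $\rho=\ell^{1/(b+1)}$ bounds \eqref{Difference} by $\ell^{1/(b+1)}\|f\|_{k+1}$.

The triangulating map is semialgebraic, hence H\"older.
So the pullback of $F_\nu$ to the disjoint union of the standard simplices has a fixed H\"older norm $\lesssim\|f\|_{k+1}$.
Lemma \ref{Descent} gives (3).
\end{proof}

\subsection{Derivatives}

\begin{lemma}
\label{Derivative}
If $j<k$ and $\nu\in M_j(X_\CC/Y_\CC)$, then $\pd F_\nu/\pd y_i=F_{\nabla_i\nu}$ on $Q$.
\end{lemma}

\begin{proof}
Choose a dense affine open set $Y^\circ\subset Y_\CC$ over which $a$ is finite \'etale and over which $W$ and all strata of $E$ are smooth over $T$.
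We work over $Y^\circ$.
There the $dy_l$ span a subbundle of $\W_W^1(\log E)$, and $\cL=\cA/I\cA$.
So the sequence \eqref{GaussManin} remains exact with $\cA$ and $\cL$ in place of the absolute and relative forms.
Its connecting map gives $\nabla_l:H_j(W)\to H_{j+1}(W)$, compatible with $\res$.

Lift $\nu$ to a class $c\in H_j(W)$ with representative $\Theta$.
Then $\dd\Theta=\sum dy_l\wedge\Psi_l$, where $\Psi_l$ represents $\nabla_lc$.
Consider a segment $[y,y']\subset Q\cap Y^\circ$ parallel to the $i$-th axis, and lift it to an arc $J$ in $T$.
On $\Gamma_J$ we have $dy_l=0$ for $l\neq i$.
By \eqref{Difference}, Fubini's theorem and \eqref{Formula},
$$F_\nu(y')-F_\nu(y)=\int_y^{y'}F_{\nabla_i\nu}\,dy_i .$$
Both $F_\nu$ and $F_{\nabla_i\nu}$ are continuous by Lemma \ref{Estimates}(3).
Almost every line in this direction meets the complement of $Y^\circ$ in a finite set.
So the identity holds for all segments of $Q$ in this direction.
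\end{proof}

Since $u_f=F_\w$, we conclude that $u_f$ is $C^k$ and that $\pd^\beta u_f=F_{\nabla^\beta\w}$ for $|\beta|\leq k$.
As $\nabla^\beta\w\in M_{|\beta|}$, Lemma \ref{Estimates} applied with $m$ in place of $k$ gives
\begin{equation}
\label{IntegerBound}
\|u_f\|_{C^m(Q)}\lesssim\|f\|_m\qquad(m=0,1,\dots,k).
\end{equation}
Away from $S$ we can take one more derivative.

\begin{lemma}
\label{AwayFromS}
There is $b>0$ such that $\|u_f\|_{C^{k+1}(Q)}\lesssim\rho^{-b}\|f\|_{k+1}$ whenever $f$ vanishes within distance $\rho\leq1$ of $S(\RR)$.
\end{lemma}

\begin{proof}
Lift the coordinate vector fields of $Y$ to vector fields on $X^S(\RR)$ orthogonal to the fibers.
These are smooth and semialgebraic, and the derivatives of $u_f$ are the fiber integrals of the iterated Lie derivatives of $f\w$ along them.
The coefficients of the derivatives of $f$ in these expressions are continuous and semialgebraic on $X^S(\RR)$.
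So they are $\lesssim\rho^{-b}$ on the support of $f$.
The fibers have bounded volume in our ball by Lemma \ref{Crofton}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
For $k=0$ there are no coboundaries, so a representative of $\w$ restricts to $\w$ itself on each $\Gamma_t$.
By Lemma \ref{NullBound}, the mass of $|\w|$ on $\Gamma_t$ over our ball is bounded, and its mass within $\rho$ of $E$ is $\lesssim\rho$.
This gives absolute convergence.
For continuous $f$, it also shows that $t\mapsto\int_{\Gamma_t}f|\w|$ is, on each simplex, a uniform limit of integrals whose integrands are cut off near $E$.
The latter are continuous in $t$, as $\varphi$ is a submersion on $X^S(\RR)$.
Since $a^{-1}(Q)\to Q$ is a quotient map, (2) follows.
No orientation was used.

For integer $s\leq k$, part (1) follows from \eqref{IntegerBound} by approximating $f$ in $C^s$ by smooth functions.

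Now let $s=m+\theta$, with $m\leq k$ an integer and $0<\theta<1$, and let $\|f\|_s\leq1$.
Mollify with a compactly supported kernel having enough vanishing moments.
This gives $f=\sum_\e f_\e$, summed over $\e=1,\frac12,\frac14,\dots$, where the $f_\e$ are smooth, are supported in our ball, and satisfy
$$\|f_\e\|_l\lesssim\e^{s-l}\qquad(l=0,1,\dots,k+1).$$
Fix $|\beta|=m$ and $y,y'\in Q$ with $\delta=|y-y'|\leq1$, and put
$$d_\e=|\pd^\beta u_{f_\e}(y)-\pd^\beta u_{f_\e}(y')|.$$
We must show that $\sum d_\e\lesssim\delta^\theta$.
By \eqref{IntegerBound} we have $d_\e\lesssim\e^\theta$, which handles the terms with $\e\leq\delta$.
If $m<k$, then \eqref{IntegerBound} also gives $d_\e\lesssim\delta\e^{\theta-1}$, which handles the rest.

Suppose $m=k$.
Let $\kappa$ work in Lemma \ref{Estimates} for all the $\nabla^\beta\w$, let $b$ be as in Lemma \ref{AwayFromS}, and put $c=\min(\kappa/2,1/(b+\kappa))$.
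Assume $\theta<c\kappa$.
If $\e\geq\delta^{\kappa/2}$, Lemma \ref{Estimates}(3) gives $d_\e\lesssim\delta^\kappa\e^{\theta-1}\leq\delta^{\kappa/2}\e^\theta$.
These terms sum to $\lesssim\delta^{\kappa/2}\leq\delta^\theta$.

If $\delta<\e<\delta^{\kappa/2}$, put $\rho=(\delta/\e)^c$, so that $\e<\rho<1$.
Choose a smooth $\chi$ on $\RR^N$ which is $1$ within $\rho$ of $S(\RR)$, is $0$ beyond distance $2\rho$, and has $\|\chi\|_l\lesssim\rho^{-l}$.
Since $\rho>\e$, both $\chi f_\e$ and $(1-\chi)f_\e$ satisfy the same bounds as $f_\e$.
Apply Lemma \ref{Estimates}(2) to the first and Lemma \ref{AwayFromS} to the second.
We get
$$d_\e\lesssim\e^\theta\left(\rho^\kappa+\rho^{-b}\delta/\e\right)\lesssim\e^\theta(\delta/\e)^{c\kappa}.$$
As $\theta<c\kappa$, these terms also sum to $\lesssim\delta^\theta$.
Finitely many cubes cover $\varphi(K)$, so one value of $\theta$ works throughout.
\end{proof}

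\begin{proof}[Proof of Theorem \ref{IntroTheorem}]
By a partition of unity, we may assume that the measure is $f|\w_X|$ with $\w_X$ a generator of the dualizing sheaf, and that $Y$ has a volume form $\w_Y$.
The relative form $\w=\w_X/\varphi^*\w_Y$ vanishes nowhere on $X^S$, so it orients the real fibers.
The set $S(\RR)$ has measure zero.
By Fubini's theorem, the pushforward is $u_f|\w_Y|$, and Theorem \ref{MainTheorem} applies.
\end{proof}

\section{The Optimal Exponent}
\label{ExponentSection}

In this section we deduce Theorems \ref{ExponentTheorem} and \ref{ComplexTheorem} by applying Theorem \ref{IntroTheorem} to auxiliary maps.
Both statements are local, so after composing with \'etale coordinates we may assume $Y=\AA^r$ with $r\geq1$.
Write $\sigma=\sigma(\varphi)$.
We may assume it is finite, since otherwise $\varphi$ is smooth.

We use the Littlewood--Paley description of H\"older spaces \cite[Chapter VI]{Stein}.
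Let $\psi$ be a smooth function on a Euclidean space, compactly supported away from $0$, whose dyadic dilates sum to $1$.
Let $\Pi_\lambda$ be the Fourier multiplier $\psi(\xi/\lambda)$.
If a compactly supported continuous function $u$ is $C^s$, then $\|\Pi_\lambda u\|_\infty\lesssim\lambda^{-s}$ for $\lambda\geq1$.
The converse holds when $s$ is not an integer.

\subsection{The Real Case}

\begin{proof}[Proof of Theorem \ref{ExponentTheorem}]
We first reduce to smooth $X$.
Locally, $X$ is cut out by a regular sequence $F=(F_1,\dots,F_c)$ in an open set $X'\subset\AA^N\times Y$.
The map $\Phi=(F,y):X'\to\AA^c\times Y$ has fiber $X_y$ over $(0,y)$.
After shrinking $X'$ around $X$, it is flat and $\sigma(\Phi)\geq\sigma$, by Theorem \ref{MinimalExponent}(3).
Take for $\w_X$ the residue of a volume form on $X'$, and extend $f$ to $X'(\RR)$.
The fiber integral for $\varphi$ is then the restriction to $\{0\}\times Y$ of the fiber integral for $\Phi$.
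The latter is the continuous density of the pushforward by $\Phi$, by Theorem \ref{MainTheorem}.
So we may replace $\varphi$ by $\Phi$.

Let $k=\lceil s\rceil$.
If $k<\sigma$, Theorem \ref{IntroTheorem} applies directly.
Otherwise $s$ is not an integer, and we can choose a large even $d$ and $M\geq r$ with
$$k-\sigma<\frac{M-r+1}{d},\qquad\frac Md<k-s .$$
Choose $v_1,\dots,v_M\in\RR^r$, any $r$ of which are linearly independent, and define
$$\varphi':X\times\AA^M\to\AA^r,\qquad\varphi'(x,w)=\varphi(x)+\sum_jw_j^dv_j .$$
This map is flat, and we claim that it is (FRS$_k$).
By Theorem \ref{MinimalExponent}(2), the minimal exponent of its fiber over $y$ is that of
$$g=\eta\cdot(\varphi(x)-y)+\sum_j(\eta\cdot v_j)w_j^d\qquad(\eta\neq0).$$
Consider a singular point of $\{g=0\}$, and let $J$ be the set of $j$ with $\eta\cdot v_j\neq0$ there.
Then $|J|\geq M-r+1$, and $w_j=0$ at this point for $j\in J$.
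Freezing the $w_j$ with $j\notin J$ does not increase the minimal exponent.
After an \'etale change of variables, the restricted function is $\eta\cdot(\varphi(x)-y')+\sum_{j\in J}w_j^d$ for some $y'$.
By Theorem \ref{MinimalExponent}(2) and (4), its minimal exponent is at least $r+\sigma+|J|/d>r+k$.
This proves the claim.

Let $\chi\in C_c^\infty(\RR)$ equal $1$ near $0$ and be nonincreasing on $[0,\infty)$.
The pushforward of $\chi(w^d)dw$ by $w^d$ is the measure $\nu=\frac2dt^{1/d-1}\chi(t)\,dt$ on $t>0$.
Its density is nonincreasing, and strictly decreasing near $0$, so $\int\sin(\tau t)\,d\nu>0$ for $\tau>0$.
Hence $\widehat\nu$ has no real zero.
As $|\tau|\to\infty$, $\widehat\nu(\tau)$ equals a nonzero multiple of $(i\tau)^{-1/d}$ up to an error which decreases rapidly with all its derivatives.
So $1/\widehat\nu$ is a symbol of order $1/d$.
By dyadic decomposition, $\chi(\tau/\lambda)/\widehat\nu(\tau)$ is the Fourier transform of a function of $L^1$ norm $\lesssim\lambda^{1/d}$.

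Let $\mu$ be a compactly supported $C^k$ measure, and let $u$ be the density of $\varphi_*\mu$.
By Theorem \ref{IntroTheorem}, the pushforward of $\mu\times\prod\chi(w_j^d)dw_j$ by $\varphi'$ has a $C^k$ density $u'$.
We have $\widehat{u'}(\xi)=\widehat u(\xi)\prod_j\widehat\nu(\xi\cdot v_j)$.
Inverting the $M$ factors one at a time gives
$$\|\Pi_\lambda u\|_\infty\lesssim\lambda^{M/d}\|\Pi_\lambda u'\|_\infty\lesssim\lambda^{M/d-k}\leq\lambda^{-s}.$$
Hence $u$ is $C^s$.
\end{proof}

\subsection{The Complex Case}

\begin{proof}[Proof of Theorem \ref{ComplexTheorem}(1)]
We may assume $X$ is affine.
Let $\mu$ be smooth and compactly supported, and put
$$G(x,\eta,y)=\Re\big(\eta\cdot(\varphi(x)-y)\big),\qquad I(\lambda,y)=\iint e^{-i\lambda G}\,\psi(\eta)\,d\eta\,d\mu(x).$$
Identifying $\CC^r$ with its real dual by $\Re(\eta\cdot y)$, we see that $\Pi_\lambda(\varphi_*\mu)(y)$ is a constant times $\lambda^{2r}I(\lambda,y)$.

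Let $X'$ be the Weil restriction to $\RR$ of $X\times(\AA^r\setminus0)$.
For $m\geq1$, consider the real morphism
$$\Phi:(X')^m\times\AA^{2r}\to\AA^1\times\AA^{2r},\qquad(p_1,\dots,p_m,y)\mapsto\Big(\sum_lG(p_l,y),\,y\Big).$$
Its fibers are hypersurfaces in $(X')^m$, so it is flat.
Over $\CC$ and for fixed $y$, the function $2\sum G(p_l,y)$ is a sum of $2m$ functions in separate variables.
Each has the form $\eta\cdot(\varphi(x)-y')$, or the same with $\varphi$ conjugated.
Being linear in $\eta$, each vanishes at its critical points.
By Theorem \ref{MinimalExponent}(2) and (4), $\sigma(\Phi)\geq2m(r+\sigma)-1$.
So $\Phi$ is (FRS$_k$) for $k=\lceil2m(r+\sigma)\rceil-2$.

Let $\chi(y)$ be a bump function equal to $1$ near $\varphi(\operatorname{Supp}\mu)$.
By Theorem \ref{IntroTheorem}, the pushforward of $(\mu\times\psi\,d\eta)^m\times\chi\,dy$ by $\Phi$ has a compactly supported $C^k$ density.
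Its Fourier transform in the first variable is $\chi(y)I(\lambda,y)^m$.
So $|I(\lambda,y)|\lesssim\lambda^{-k/m}$ uniformly where $\chi=1$.
Elsewhere, integration by parts in $\eta$ shows that $I$ decreases rapidly.
Since $k/m\to2(r+\sigma)$, we get $\|\Pi_\lambda\varphi_*\mu\|_\infty\lesssim\lambda^{-s}$ for all $s<2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ComplexTheorem}(2)]
Suppose a fiber has a component of codimension $c$.
The preimage of a ball of radius $\delta$ then contains a tube of volume $\gtrsim\delta^{2c}$ about a piece of that component.
Boundedness of the densities forces $c\geq r$.
So $\varphi$ is flat, and its fibers are local complete intersections.

Fix a fiber, say over $0$, and put $g=\eta\cdot\varphi(x)$ on $X\times(\CC^r\setminus0)$.
Let $\mu$ be a test measure on $X$ whose pushforward has density $u$, and let $\psi$ be any test function on $\CC^r\setminus0$.
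For $\Re\zeta>0$, the reduced zeta function of Theorem \ref{Zeta} is
$$\widetilde Z_g(\zeta;\mu\times\psi\,d\eta)=\int h_\zeta(y)u(y)\,dy,\qquad h_\zeta(y)=\frac1{\Gamma(\zeta+1)}\int|\eta\cdot y|^{2\zeta}\psi(\eta)\,d\eta .$$
For $y\neq0$, the function $h_\zeta(y)$ is entire in $\zeta$, continuous in $y$, and homogeneous of degree $2\zeta$.

Write $u=u_0+u_1$, with $u_0$ smooth and compactly supported and $u_1=O(|y|^s)$.
The contribution of $u_0$ is entire, because $(\eta,y)\mapsto\eta\cdot y$ is a submersion where $\eta\neq0$.
The contribution of $u_1$ is holomorphic for $\Re\zeta>\zeta_0:=-r-s/2$.
If $s$ is an integer, we can arrange that $u_1=o(|y|^s)$.
Its contribution is then $o(1/(\zeta-\zeta_0))$ as $\zeta$ decreases to $\zeta_0$, so there is no pole at $\zeta_0$ either.

Products span a dense subspace of the test measures, so the same holds for all test measures.
By Theorem \ref{Zeta}, $\ta(g)\geq r+s/2$, strictly if $s$ is an integer.
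By Theorem \ref{MinimalExponent}(2), this is the asserted inequality for $\sigma$.
In all cases $\sigma>0$, so $\varphi$ is (FRS).
\end{proof}

\appendix

\section{Recollections in Algebraic Geometry}
\label{Recollections}

Here we state the results that are used without proof.
All varieties are complex.

\subsection{Differential Forms in the \texorpdfstring{$h$}{h}-Topology}

Let $\W_h^p$ be the sheafification of $\W^p$ in the $h$-topology.
Its cohomology is that of the $p$-th Du Bois complex \cite[Theorem 7.12]{HJ}.
For $A\subset Z$ closed, $H_h(Z,A;-)$ denotes relative cohomology, which has the usual long exact sequences.
See \cite{HJ} and \cite[Section 7.3]{PS} for the following.

\begin{theorem}
\label{hDifferentials}
\begin{enumerate}
\item If $V$ is smooth and $E$ is an snc divisor, the natural map $H^q(V,\W_V^p(\log E)(-E))\to H^q_h(V,E;\W_h^p)$ is an isomorphism.
\item If $\pi:V\to Z$ is proper and an isomorphism over $Z\setminus A$, then $H^q_h(Z,A;\W^p_h)\cong H^q_h(V,\pi^{-1}A;\W^p_h)$.
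\item If $Z$ is affine, then $H^q_h(Z,\W_h^p)=0$ for $p+q>\dim Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Steenbrink]
\label{Steenbrink}
Let $V$ be smooth and proper over an affine variety, and let $G$ be an snc divisor such that $V\setminus G$ embeds in that variety.
Then $H^q(V,\W^p_V(\log G)(-G))=0$ for $p+q>\dim V$.
\end{corollary}

\begin{proof}
Let $Z$ and $A$ be the images of $V$ and $G$.
The group is $H^q_h(Z,A;\W^p_h)$.
It lies between $H_h^{q-1}(A,\W^p_h)$ and $H_h^q(Z,\W^p_h)$, and both vanish.
\end{proof}

\subsection{Semistable Reduction}

A morphism $(W,B)\to(T,\Delta)$ of smooth varieties with snc divisors is semistable if it has the following form \'etale locally.
The divisor $\Delta$ is $t_1\cdots t_m=0$, and $B$ is a union of coordinate hyperplanes.
The functions $t_1,\dots,t_m$ are products of disjoint sets of coordinates defining components of $B$.
The remaining $t_i$ are distinct coordinates not defining components of $B$.

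\begin{theorem}
\label{SemistableReduction}
Let $X\to Y$ be a flat morphism of irreducible varieties with $Y$ smooth and normal fibers, and let $S\subsetneq X$ be closed.
There are a projective alteration $T\to Y$, a projective modification $\pi:W\to X_T$, and snc divisors $B\subset W$ and $\Delta\subset T$ such that:
\begin{enumerate}
\item $W$ and $T$ are smooth, and $(W,B)\to(T,\Delta)$ is semistable;
\item $\pi$ is an open immersion on $W\setminus B$;
\item the preimage of $S$ is a union of components of $B$.
\end{enumerate}
\end{theorem}

This is the theorem of Adiprasito, Liu and Temkin \cite[Theorem 4.7]{ALT}, which completes that of Abramovich and Karu \cite{AK}.
We use the form with an alteration, obtained by Kawamata's covering trick.
Properties (2) and (3) hold after the toroidalization step \cite[Theorem 1.1]{ADK}, and the later steps, being base changes and toroidal modifications, preserve them.

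\subsection{Minimal Exponents}

The minimal exponent $\ta(g)$ of a function $g$ is minus the largest root of its reduced Bernstein--Sato polynomial, and is $\infty$ if $\{g=0\}$ is smooth.
Its extension $\ta(Z)$ to local complete intersections is defined in \cite{CDMO}.
Both are minima of local invariants $\ta_x$, which are unchanged by \'etale maps.

\begin{theorem}
\label{MinimalExponent}
\begin{enumerate}
\item $\sigma(Z)$ is independent of the embedding \cite{CDMO}, and $Z$ is $k$-rational if and only if $\sigma(Z)>k$ \cite{CDM,SVV}.
\item If $Z\subset X$ is defined by a regular sequence $g_1,\dots,g_c$, then $\ta(Z)$ is the minimal exponent of $\sum\eta_ig_i$ on $X\times(\AA^c\setminus0)$ \cite[Theorem 1.1]{CDMO}.
\item The local minimal exponent does not increase on restriction to a smooth hypersurface which meets $Z$ properly.
In a family of local complete intersections of constant codimension in the fibers of a smooth morphism, the local minimal exponent of the fibers is Zariski lower semicontinuous and takes finitely many values \cite[Theorem 1.2]{CDMO}.
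\item If $g(x)=g'(x')=0$, then the sum in separate variables satisfies $\ta_{(x,x')}(g\oplus g')=\ta_x(g)+\ta_{x'}(g')$ \cite{Saito}.
For $d\geq2$, we have $\ta_0(w^d)=1/d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{DLY}}]
\label{Zeta}
Let $g$ be a nonconstant regular function on a smooth variety.
For a smooth compactly supported measure $\mu$, let $\widetilde Z_g(\zeta;\mu)$ be the meromorphic continuation of $\Gamma(\zeta+1)^{-1}\int|g|^{2\zeta}d\mu$.
If $\ta(g)<\infty$, then $-\ta(g)$ is a pole of $\widetilde Z_g(\zeta;\mu)$ for some $\mu$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ADK} D. Abramovich, J. Denef, K. Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. 142 (2013).

\bibitem{AK} D. Abramovich, K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem{ALT} K. Adiprasito, G. Liu, M. Temkin, \emph{Semistable reduction in characteristic 0}, arXiv:1810.03131.

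\bibitem{AA} A. Aizenbud, N. Avni, \emph{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. 204 (2016).

\bibitem{Barlet} D. Barlet, \emph{D\'eveloppement asymptotique des fonctions obtenues par int\'egration sur les fibres}, Invent. Math. 68 (1982).

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Chen} Q. Chen, \emph{Inversion of adjunction for the minimal exponent}, arXiv:2402.10428.

\bibitem{CDM} Q. Chen, B. Dirks, M. Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, arXiv:2212.01898.

\bibitem{CDMO} Q. Chen, B. Dirks, M. Musta\c{t}\u{a}, S. Olano, \emph{V-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. 811 (2024), arXiv:2208.03277.

\bibitem{DLY} D. Davis, A. C. L\H{o}rincz, R. Yang, \emph{Archimedean zeta functions, singularities, and Hodge theory}, arXiv:2412.07849.

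\bibitem{Elkik} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978).

\bibitem{FL} R. Friedman, R. Laza, \emph{Higher Du Bois and higher rational singularities}, Duke Math. J. 173 (2024).

\bibitem{GH} I. Glazer, Y. I. Hendel, \emph{On singularity properties of convolutions of algebraic morphisms}, Selecta Math. 25 (2019).

\bibitem{GHS} I. Glazer, Y. I. Hendel, S. Sodin, \emph{Integrability of pushforward measures by analytic maps}, arXiv:2202.12446.

\bibitem{Herrera} M. Herrera, \emph{Integration on a semianalytic set}, Bull. Soc. Math. France 94 (1966).

\bibitem{HJ} A. Huber, C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. 1 (2014).

\bibitem{KW} T. Kawakami, J. Witaszek, \emph{Inversion of adjunction for higher rational singularities}, arXiv:2510.11378.

\bibitem{KS} S. Kebekus, C. Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021).

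\bibitem{MP} M. Musta\c{t}\u{a}, M. Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi 10 (2022).

\bibitem{PS} C. Peters, J. Steenbrink, \emph{Mixed Hodge Structures}, Springer, 2008.

\bibitem{Reiser} A. Reiser, \emph{Pushforwards of measures on real varieties under maps with rational singularities}, arXiv:1807.00079.

\bibitem{SaitoMHM} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem{Saito} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994).

\bibitem{SVV} W. Shen, S. Venkatesh, A. D. Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Takayama} S. Takayama, \emph{Asymptotic expansions of fiber integrals over higher-dimensional bases}, 2021.

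\end{thebibliography}

\end{document}
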